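\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Y}{\mathcal Y}
\newcommand{\CC}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\x}{\times}
\newcommand{\del}{\partial}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\area}{\operatorname{area}}

\begin{document}
\title[Cobordisms to contact circle bundles]{Symplectic cobordisms to tight,
not semi--fillable contact circle bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lisca and Stipsicz proved that Honda's virtually overtwisted contact
structures on circle bundles of genus $g>0$ and Euler number $n\geq 2g$
have no symplectic semi--fillings. We show that they admit no symplectic
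cobordism from any contact manifold with nonzero Ozsv\'ath--Szab\'o
invariant and $b_1<2g$, a sharp bound. We determine which of them are
cobordant to one another when the Euler number at the convex end is large,
and we prove that their contact homology vanishes.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

All contact structures below are positive and cooriented, and live on
closed, oriented three--manifolds. A \emph{symplectic cobordism} from
$(M,\eta)$ to $(N,\zeta)$ is a compact, connected symplectic four--manifold
$(W,\omega)$ with $\del W=N\sqcup -M$ such that (i) $\eta$ is induced by a
Liouville vector field defined near $M$ and pointing into $W$, and (ii)
$\omega|_\zeta>0$. We call $M$ the \emph{concave end} and $N$ the
\emph{convex end}. The cobordism is \emph{strong} if $\zeta$ is induced by
an outward Liouville vector field; when a strong one exists we write
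$(M,\eta)\preceq(N,\zeta)$. This relation is transitive. A connected contact
manifold is \emph{semi--fillable} if it is a component of the convex end of
a cobordism with $M=\emptyset$. The first tight contact manifolds without
this property were found by Etnyre and Honda~\cite{EH}.

Let $D_{g,n}$ be the disc bundle with Euler number $n$ over the closed,
oriented surface of genus $g$, and let $Y_{g,n}=\del D_{g,n}$. For
$n\geq 2g>0$, Honda's classification~\cite{Ho} contains two exceptional
tight contact structures $\xi_0$ and $\xi_1$ on $Y_{g,n}$, which become
overtwisted in a finite cover. They are isomorphic
(Lemma~\ref{l:invariant}), and we write $\Y_{g,n}$ for $(Y_{g,n},\xi_i)$.
Lisca and Stipsicz~\cite{LS1} proved Honda's conjecture that $\Y_{g,n}$ is
not semi--fillable. They later showed that its Ozsv\'ath--Szab\'o invariant
is nonzero, and extended the nonfillability to some Seifert fibered
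spaces~\cite{LS2}. These structures arise from positive contact surgery,
whose fillings are now described in terms of symplectic discs by work of
Conway, Etnyre and Tosun~\cite{CET} and of Mark and Tosun~\cite{MT}.

These results exclude cobordisms to $\Y_{g,n}$ whose concave end is strongly
fillable. Nonfillable concave ends can behave quite differently: by a
theorem of Wendl~\cite{We}, a manifold with planar torsion is strongly
cobordant to every contact three--manifold. Our first theorem extends the
obstruction of~\cite{LS1} to nonfillable concave ends. Let
$c^+(\eta)\in HF^+(-M;\Z/2\Z)$ be the Ozsv\'ath--Szab\'o invariant.

\begin{thm}\label{t:main}
Let $n\geq 2g>0$, and let $(M,\eta)$ be connected with $c^+(\eta)\neq 0$. If
$W$ is a symplectic cobordism from $(M,\eta)$ to $\Y_{g,n}\sqcup(N,\zeta)$,
then $N=\emptyset$, $b_2^+(W)=0$ and
\[
b_1(M)\geq 2g.
\]
\end{thm}

Deleting a Darboux ball from a semi--filling gives a cobordism from the
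standard $S^3$, so the theorem of Lisca and Stipsicz is the case $M=S^3$.
Our proof does not use their theorem. The bound is attained by
$M=\Y_{g,n}$. When both ends belong to Honda's family, much more can be said.

\begin{thm}\label{t:order}
Let $n\geq 2g>0$ and $m\geq 2h>0$. If there is a symplectic cobordism from
$\Y_{h,m}$ to $\Y_{g,n}$, then either
\begin{enumerate}
\item[(i)] $h=g$ and $m\leq n$, or
\item[(ii)] $m\leq 4h-8g+3$.
\end{enumerate}
Conversely, if $n>h-2g$ and {\rm (i)} or {\rm (ii)} holds, then
$\Y_{h,m}\preceq\Y_{g,n}$.
\end{thm}

Thus the cobordism question is settled whenever $n>h-2g$, in particular
whenever $m\leq 2n$. Condition (ii) forces $h\geq 4g-1$. Hence no two
distinct members of the family are cobordant in both directions, and the
genus at the concave end is either $g$ or at least $4g-1$. The latter value
occurs for every $n\geq 2g$.

The obstruction of~\cite{LS1} can also be strengthened algebraically.

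\begin{thm}\label{t:ch}
For $n\geq 2g>0$, the contact homology of $\Y_{g,n}$ vanishes, even with
coefficients in the group ring $\Q[H_2(Y_{g,n};\Z)]$.
\end{thm}

Tight contact manifolds with vanishing contact homology were first found by
Avdek~\cite{Av}, and further examples coming from contact $(+1)$--surgery
are given in~\cite{LZ, ALZ}. Our argument uses no surgery formula.

Section~\ref{s:models} describes $\Y_{g,n}$ as the concave boundary of a
chain of three symplectic surfaces, and Section~\ref{s:cobordisms} uses this
model to construct cobordisms. One of them ends at $S^3$. Together with a
cup product argument, it yields Theorem~\ref{t:main} in
Section~\ref{s:main}. For Theorem~\ref{t:order} we close up the cobordism
with two disc bundles, and play the genus bounds of Section~\ref{s:genus}
against a lattice theorem of Owens and Strle~\cite{OwS}; this is done in
Section~\ref{s:order}. Theorem~\ref{t:ch} is proved in Section~\ref{s:ch}.
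Singular homology and cohomology have rational coefficients unless others
are shown.

\section{Invariant models for $\xi_0$ and $\xi_1$}\label{s:models}

\subsection*{Dividing sets}
Regard $Y_{g,n}$ as a principal bundle. Evaluating an invariant contact form
on the generator of the circle action gives a function $f$ on the base,
whose zero set is the \emph{dividing set}. By Lutz~\cite{Lu}, invariant
contact structures with isotopic dividing sets are equivariantly isomorphic
as plane fields. When the dividing set is a circle bounding a disc, the two
coorientations are isomorphic as well, because a diffeomorphism reversing
both the base and the fibers changes the sign of $f$.

\begin{lem}\label{l:invariant}
For $n\geq 2g>0$, both $\xi_0$ and $\xi_1$ are isomorphic to the invariant
contact structure whose dividing set is a circle bounding a disc.
\end{lem}

\begin{proof}
The structure $\xi_i$ is obtained by a contact surgery with coefficient in
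$(0,1)$ on a fiber with twisting number $-1$ (\cite{LS1},~\S 2). The fiber
slope is $+1$ relative to the contact framing, so the new solid torus
contains a convex torus with vertical dividing curves. Hence $\xi_i$ has a
Legendrian fiber with twisting number $0$. Its standard neighborhood is
invariant. On the complement, a tight structure with vertical dividing
curves on the boundary is isotopic to an invariant one (\cite{Ho},~\S 4).
So $\xi_i$ is isomorphic to an invariant structure. By~\cite{Gi},
Proposition~4.1, the dividing set has a component bounding a disc because
$\xi_i$ is not universally tight, and it is then connected because $\xi_i$
is tight.
\end{proof}

We shall need the homotopy invariants computed in~\cite{LS1},~\S 3. The
$Spin^c$ structure of $\xi_i$ extends to one on $D_{g,n}$ whose first Chern
class takes the value $\pm(n-2g)$ on the zero section, and Gompf's
three--dimensional invariant satisfies
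\begin{equation}\label{e:d3}
4d_3(\Y_{g,n})=\frac{(n-2g)^2}{n}+4g-3.
\end{equation}

\subsection*{A contact form and a concave filling}
The following is a case of the plumbing construction of~\cite{GS, LM}. On
$\R^2\x(\R/\Z)^2$ put $\rho=p_1+np_2$, $\phi=q_2-nq_1$ and
\[
\lambda=p_1\,dq_1+p_2\,dq_2=\rho\,dq_1+p_2\,d\phi .
\]
Call an arc in the half--plane $p_1\geq 0$ \emph{admissible} if it starts
with a horizontal segment on which $p_2<0$ and $\rho>0$, turns
counterclockwise about the origin transversely to the rays, and ends on the
positive $p_2$--axis. Collapsing the $q_1$--circles over the endpoint turns
its preimage into a solid torus $V$, on which $\lambda$ is a contact form.
Let $Q$ be a surface of genus $g$ with one boundary component, and let
$\beta$ be a primitive of an area form on $Q$ equal to $\rho\,dq_1$ in a
collar. Then $\beta+p_2\,d\phi$ extends $\lambda$ to a contact form $\alpha$
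on $(Q\x S^1)\cup V$. It is invariant under the free action of
$\del_{q_2}=\del_\phi$. The function $f=p_2$ vanishes once along the arc, so
the dividing set is a circle bounding a disc. The Euler number is $\pm n$
and does not depend on the arc; we determine its sign next.

Choose $s\in\Z$ and $z_S,z_G,z_E>0$ so that the numbers
\begin{equation}\label{e:areas}
a_S=z_G,\qquad a_G=z_S+sz_G+z_E,\qquad a_E=z_G-nz_E
\end{equation}
are positive. Consider the toric surface with moment polygon
\[
0\leq p_1\leq z_G,\qquad -z_E\leq p_2\leq z_S+sp_1 .
\]
Keep the part lying over a thin neighborhood of the top edge, the right edge
and a short adjacent piece of the bottom edge. On that piece $\rho$ is close
to $a_E>0$. So we can attach $Q\x D^2$ there, with the form
$\beta+p_2\,d\phi$, where $(p_2+z_E,\phi)$ are action--angle coordinates on
$D^2$.

The result is a symplectic neighborhood $Z$ of an orthogonal chain $S,G,E$.
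Here $S$ and $G$ are the spheres over the top and right edges, $E$ has genus
$g$, and the areas are given by~\eqref{e:areas}. By Stokes' theorem the
symplectic class is dual to $z_SS+z_GG+z_EE$, so $S^2=0$, $G^2=s$ and
$E^2=-n$. The Liouville field is radial in the $p$--plane and points towards
the chain. Hence the chain has arbitrarily small neighborhoods with concave
boundary, given by admissible arcs. The boundary of this plumbing is
$Y_{g,-n}$, which is $Y_{g,n}$ with the contact orientation. By
Lemma~\ref{l:invariant}, every admissible arc defines $\Y_{g,n}$.

\begin{lem}\label{l:chain}
Let $S,G,E$ be an orthogonal chain of symplectic surfaces of genera $0,0,g$
and squares $0,-1,-n$, where $n\geq 2g>0$. If $\area(S)>\area(E)$, the chain
has arbitrarily small neighborhoods with concave boundary $\Y_{g,n}$.
\end{lem}

\begin{proof}
For $s=-1$ the solution of~\eqref{e:areas} is $z_G=a_S$, $z_E=(a_S-a_E)/n$
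and $z_S=a_G+a_S-z_E$, and all three numbers are positive. The genera,
squares and areas of an orthogonal chain determine the germ of its
symplectic neighborhood (see~\cite{GS}).
\end{proof}

\section{Constructions of cobordisms}\label{s:cobordisms}

\subsection*{Cobordisms within the family}

\begin{prop}\label{p:sum}
Let $n\geq 2g>0$ and $m\geq 2h>0$. Suppose that a closed, connected
symplectic four--manifold $X$ contains a chain $C,F,E$ of symplectic
surfaces meeting transversely and positively, of genera $h,0,g$, with
$C^2=m$, $E^2=-n$ and $\area(C)\geq\area(E)$. Then
$\Y_{h,m}\preceq\Y_{g,n}$.
\end{prop}

\begin{proof}
After a small isotopy the chain is orthogonal (\cite{Go}, Lemma~2.3). Take a
concave filling $Z'\supset S'\cup G'\cup E'$ of $\Y_{h,m}$ as above, with
$s=-1-F^2$ and $\area(E')=\area(C)$. Form the symplectic sum of $X$ and $Z'$
along $C$ and $E'$. By~\cite{Go}, Theorem~1.4 and Corollary~1.7, we can do
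this so that $F$ and $G'$ join to a symplectic sphere $G$, of square $-1$.
The sum has concave boundary $\Y_{h,m}$ and contains the chain $S',G,E$.
By~\eqref{e:areas}, $\area(S')>\area(E')\geq\area(E)$. Now delete a
neighborhood of this chain given by Lemma~\ref{l:chain}.
\end{proof}

\begin{cor}\label{c:exist}
Let $n\geq 2g>0$. Then $\Y_{g,m}\preceq\Y_{g,n}$ for $2g\leq m\leq n$, and
$\Y_{n+2g-1,\,4n-1}\preceq\Y_{g,n}$.
\end{cor}

\begin{proof}
On a complex curve of genus $g$, choose a line bundle $\mathcal L$ of degree
$n$ and a section $\tau$ of $\mathcal L^2$ with simple zeros. Compactify
$\mathcal L$ to a K\"ahler ruled surface by adding a section $E$ at
infinity. Then $E^2=-n$, and the zero section has square $n$ and larger area
than $E$. All blow--ups below are taken with small weights.

For the first claim, blow up $n-m$ points of the zero section. Let $C$ be
its proper transform and $F$ a general fiber.

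For the second, the curve $\{y^2=\tau\}\subset\mathcal L$ is smooth, of
genus $n+2g-1$ and square $4n$. It meets a general fiber twice. Blow up one
of these two points, and let $C$ and $F$ be the proper transforms of the
curve and the fiber. In both cases Proposition~\ref{p:sum} applies.
\end{proof}

\subsection*{A cobordism to the three--sphere}
The first handle in the next proof is of the kind introduced by
Gay~\cite{Ga}; such handles are used to undo positive contact surgeries
in~\cite{CET, MT}.

\begin{lem}\label{l:sphere}
Suppose that $\Y_{g,n}$ is a component of the convex end of $(W,\omega)$.
Then $\omega$ extends over $W\cup W_0$, where $W_0$ is a simply connected
cobordism from $Y_{g,n}$ to $S^3$, so that the new boundary component is the
standard contact sphere with an outward Liouville field.
\end{lem}

\begin{proof}
Let $\alpha$, $V$ and $f$ come from an admissible arc. Choose a closed
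two--form $\Omega$ on $Y_{g,n}$ which is cohomologous to the restriction of
$\omega$ and vanishes on $V$. By the usual collar argument
(\cite{El},~\S 4; \cite{NW},~\S 2), $\omega$ extends over
$[0,\infty)\x Y_{g,n}$ so as to equal $\Omega+d(t\alpha)$ for $t\geq t_0$.
On $[t_0,\infty)\x V$ the circle action has Hamiltonian $tf$.

Fix $c>t_0\max f$. Since $f<0$ outside the interior of $V$, we can make a
symplectic cut: discard $\{tf>c\}$ and collapse the orbits in $\{tf=c\}$.
Then truncate at $t=T$, with $T$ large. The set $\{f\geq c/T\}$ is a solid
torus, so smoothly we have attached a two--handle along a fiber.

The new boundary is $\{f\leq c/T\}$ with its boundary orbits collapsed. For
large $T$ the form $\alpha_T=\alpha-(c/T)\,d\phi$ is contact on this set. It
vanishes on the collapsed orbits, so it descends to a contact
form~\cite{Le}. The symplectic form restricts to $\Omega+T\,d\alpha_T$,
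which is positive on $\ker\alpha_T$ for large $T$. Taking $(c/T-p_2,-\phi)$
as action--angle coordinates on $\mathbb C$, we recognize the boundary of a
star--shaped domain in the completion of $Q\x\mathbb C$. This is the Stein
fillable contact structure on $\#_{2g}S^1\x S^2$.

Now attach $2g$ Weinstein two--handles to reach the standard $S^3$; this is
possible along any convex end~\cite{EH}. Since $H^2(S^3)=0$, a last collar
provides the outward Liouville field (\cite{El},~\S 4). Read from $S^3$, the
cobordism $W_0$ consists of two--handles, so it is simply connected.
\end{proof}

\section{The proof of Theorem~\ref{t:main}}\label{s:main}

Cobordisms to $S^3$ are used in~\cite{We} to show that fillings are negative
definite. Floer homology gives the same conclusion in the presence of a
concave end (compare~\cite{Ec}).

\begin{lem}\label{l:definite}
Let $(M,\eta)$ be connected with $c^+(\eta)\neq 0$. If $W'$ is a strong
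cobordism from one or two copies of $(M,\eta)$ to the standard $S^3$, then
$b_2^+(W')=0$.
\end{lem}

\begin{proof}
Suppose first that there is one copy. The isomorphisms of~\cite{CGH, Ta}
take $c^+(\eta)$ to the contact class in the monopole Floer group
$\check{HM}(-M)$. By Echeverria's naturality theorem (\cite{Ec}, Theorem~1),
this class is the image of the contact class of $S^3$ under the map induced
by $W'$ with its canonical $Spin^c$ structure. Every element of
$\check{HM}(S^3)$ comes from $\overline{HM}(S^3)$, and a cobordism with
$b_2^+>0$ induces zero on $\overline{HM}$ (\cite{KM}, Proposition~3.5.2).
Hence $b_2^+(W')=0$.

If there are two copies, join them by an arc in $W'$. A neighborhood of the
resulting set is symplectomorphic to a neighborhood of the concave end and
the core in a Weinstein one--handle cobordism. Deleting a thin copy of that
cobordism, we obtain a strong cobordism from $(M\# M,\eta\#\eta)$ with the
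same $b_2^+$. It remains to see that $c^+(\eta\#\eta)\neq 0$. By duality,
$c^+(\eta)\neq 0$ means that $\hat c(\eta)\in\widehat{HF}(-M)$ pairs
nontrivially with the reduction modulo $U$ of a class in $HF^-(M)$. The
tensor square of that class then pairs nontrivially with
$\hat c(\eta\#\eta)=\hat c(\eta)\otimes\hat c(\eta)$.
\end{proof}

\begin{prop}\label{p:main}
Under the assumptions of Theorem~\ref{t:main}, $N=\emptyset$ and
$b_2^+(W)=0$. Moreover, $H^1(W)\to H^1(Y_{g,n})$ is surjective and
$H^1(W)\to H^1(M)$ is injective.
\end{prop}

\begin{proof}
Write $Y=Y_{g,n}$. Any component of a convex end can be
capped~\cite{El, Et}. We can arrange that the cap has $b_2^+>0$, by first
attaching a Weinstein handle along a knot with Thurston--Bennequin invariant
at least $2$ in a Darboux ball. Cap $N$ in this way and attach $W_0$ to $Y$.
Lemma~\ref{l:definite} shows that $N=\emptyset$ and $b_2^+(W\cup W_0)=0$.

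Suppose that a nonzero class in $H_1(Y)$ vanishes in $W$. Chains bounding it
in $W$ and in $W_0$ form a two--cycle which has nonzero intersection with
some class in $H_2(Y)$. The latter has square zero, so
$b_2^+(W\cup W_0)>0$, a contradiction. Thus $H^1(W)\to H^1(Y)$ is
surjective.

Consider now the smooth manifold $W_1=W\cup_Y D_{g,-n}$, and let $E$ be the
zero section. Since $H_1(Y)\to H_1(D_{g,-n})$ is an isomorphism, we have
$H^1(W_1)=H^1(W)$, and $H_2(W_1)$ is spanned by $H_2(W)$ and $E$. Hence the
intersection form of $W_1$ is negative semidefinite.

Let $a\in H^1(W_1)$ vanish on $M$, and lift it to
$\tilde a\in H^1(W_1,\del W_1)$. For every $b\in H^1(W_1)$ the class
$\tilde a\cup b$ has square zero. Its Poincar\'e dual therefore lies in the
radical of the intersection form, and $\langle a\cup b,E\rangle=0$. But
$b|_E$ is arbitrary, so $a|_E=0$. We have shown that a class in $H^1(W)$
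which vanishes on $M$ vanishes on $Y$ as well.

If there were a nonzero such class, we could take it integral and primitive.
Its reduction modulo $2$ would define a connected double cover of $W$,
trivial over $\del W$. This is a symplectic cobordism from two copies of $M$
to two copies of $\Y_{g,n}$. Attaching $W_0$ to one of the latter and a cap
with $b_2^+>0$ to the other contradicts Lemma~\ref{l:definite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Proposition~\ref{p:main} contains the first two assertions, and it gives
$b_1(M)\geq b_1(W)\geq b_1(Y_{g,n})=2g$.
\end{proof}

\section{Genus bounds for surfaces of large square}\label{s:genus}

\subsection*{Floer homology of circle bundles}
We recall a computation from~\cite{OS3}, \S\S 4 and~9 (see
also~\cite{OS4}), valid over any field $\mathbb F$. The manifold $Y_{h,-m}$
is $(-m)$--surgery on the Borromean knot in $\#_{2h}S^1\x S^2$. If $\Sigma$
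is the base surface, the knot Floer complex is
\[
\CC=\Lambda^*H^1(\Sigma;\mathbb F)\otimes\mathbb F[U,U^{-1}],
\]
with zero differential. The summand $\Lambda^p\otimes U^{-i}$ has filtration
level $(i,j)=(i,i+p-h)$ and degree $i+j$. A class $\gamma\in H_1(\Sigma)$
acts by
\[
\gamma\cdot v=\iota_\gamma v+U\,\mathrm{PD}(\gamma)\wedge v .
\]
Let $m\geq 2h>0$ and $0\leq t\leq m/2$. Let $\mathbf t$ be the restriction
of a $Spin^c$ structure on the disc bundle with $c_1=\pm(m-2t)$. Then the
map $HF^\infty(Y_{h,-m},\mathbf t)\to HF^+(Y_{h,-m},\mathbf t)$ is the
projection
\begin{equation}\label{e:large}
\CC\longrightarrow\CC\{i\geq 0\text{ and }j\geq -t\},
\end{equation}
with all degrees raised by $\frac14\bigl(1-(m-2t)^2/m\bigr)$.

\begin{lem}\label{l:nonzero}
For $m\geq 2h>0$ we have $c^+(\Y_{h,m})\neq 0$.
\end{lem}

\begin{proof}
The class $\hat c(\Y_{h,m})$ is nonzero by~\cite{LS2},~\S 2. Its $Spin^c$
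structure has $t=h$, so $HF^+=\CC\{i\geq 0\}$. Since $U$ is surjective on
this group, $\widehat{HF}\to HF^+$ is injective.
\end{proof}

\subsection*{Four--manifolds with $b_2^+=1$}
Let $X$ be a closed, connected, oriented four--manifold with $b_2^+(X)=1$
and signature $\sigma$. We identify surfaces with their dual classes in the
lattice $L=H^2(X;\Z)/\text{torsion}$. For a characteristic element $K\in L$
we put $\ind(K)=(K^2-\sigma)/8\in\Z$.

Products of two classes in $H^1(X)$ span an isotropic subspace. Indeed, if a
product of four classes were nonzero, their six pairwise products would span
a subspace of signature $(3,3)$. So we have the well--known formula
\begin{equation}\label{e:cup}
a\cup b=\theta(a,b)\,x\qquad (a,b\in H^1(X))
\end{equation}
for a skew form $\theta$ and a class $x\in H^2(X)$ with $x^2=0$.

Part (a) below is the standard combination of adjunction and wall crossing.
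Part (b) follows the method of Levine and Ruberman~\cite{LR};
see~\cite{BCG} for a related use of the Borromean knot.

\begin{prop}\label{p:genus}
Suppose that $b_1(X)=2g>0$, that $x\neq 0$ and that $\theta$ is
nondegenerate. Let $C\subset X$ be a connected surface of genus $h>0$ with
$C^2=m\geq 2h$, and let $K$ be characteristic.
\begin{enumerate}
\item[(a)] If $|K\cdot C|\leq m-2h$ and $K\cdot x\neq 0$, then
$\ind(K)\leq -g$.
\item[(b)] If $0\leq K\cdot C\leq m$ and $\ind(K)\geq 1$, then
\[
m-K\cdot C+4\ind(K)\leq 2h-4g+2 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Fix a $Spin^c$ structure with first Chern class $K$, and put
$q=\ind(K)+g-1$. Since $\chi(X)=4-4g-\sigma$, the Seiberg--Witten moduli
space has expected dimension $2q$.

(a) We have $m\pm K\cdot C\geq 2h$. The adjunction inequality
(\cite{OS1}, Theorem~1.3), applied to both orientations of $C$, shows that
the Seiberg--Witten invariant vanishes in both chambers. If $q\geq 0$, the
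two invariants differ, up to sign, by the Pfaffian of the form
$\frac12\langle K\cup a\cup b,[X]\rangle=\frac12(K\cdot x)\,\theta(a,b)$
on $H^1(X;\Z)$ (see~\cite{LL}). This Pfaffian is nonzero, so $q<0$.

(b) Take $\mathbb F=\Q$ and $t=(m-K\cdot C)/2$. Deleting a ball and a
tubular neighborhood of $C$ leaves a cobordism $X_0$ from $S^3$ to
$Y_{h,-m}$ with $b_2^+(X_0)=0$. Let $v\in\CC$ be the image under $X_0$ of
the generator of $HF^\infty(S^3)$ of degree $-2$. That generator vanishes in
$HF^+(S^3)$, so $v$ lies in the kernel of~\eqref{e:large}. On $X_0$ the
square of the first Chern class is $K^2-(m-2t)^2/m$, while
$\sigma(X_0)=\sigma-1$ and $\chi(X_0)=1-4g+2h-\sigma$. The degree formula
then shows that $v$ has degree $2q-h$ in $\CC$.

Since $C^\perp$ is negative definite, $x\cdot C\neq 0$. So $H^1(X)$
restricts injectively onto a symplectic subspace of $H^1(C)$. Choose a
rational symplectic basis $a_l,b_l$ of $H_1(C)$ whose elements with
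$l\leq g$ map to a basis of $H_1(X)=H_1(X_0)$, while the others map to zero.
Then $a_l$ and $b_l$ annihilate $v$ for $l>g$. On the other hand,
\begin{equation}\label{e:top}
a_1b_1\cdots a_gb_g\cdot v\neq 0 .
\end{equation}
Indeed, a negative semidefinite cobordism from $S^3$ to a three--manifold
with standard $HF^\infty$ induces an injection on $HF^\infty$, once it is
decorated with a basis of its first homology (\cite{OS2}, \S 9;
\cite{LR}, \S 4).

The complex $\CC$ is a graded tensor product of $h$ complexes of genus one.
The $l$--th factor has basis $1$, $a_l^*$, $b_l^*$ and
$w_l=U\,a_l^*\wedge b_l^*$. In this factor the joint kernel of $a_l$ and
$b_l$ is spanned by $1\pm w_l$, the product $a_lb_l$ annihilates $a_l^*$ and
$b_l^*$, and the elements $1$ and $w_l$ have levels $(0,-1)$ and $(-1,0)$.
Hence
\[
v=v_1\otimes\prod_{l>g}(1\pm w_l),
\]
where $v_1$ involves the first $g$ factors. By~\eqref{e:top}, $v_1$ contains
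a monomial $U^{-q}\prod_{l\in I}w_l$ with $I\subset\{1,\ldots,g\}$; the
exponent of $U$ is forced by the degree. So $v$ has a nonzero component at
each of the levels
\[
(q-k,\;q-h+k),\qquad |I|\leq k\leq |I|+h-g .
\]
We have $q\geq g\geq |I|$. If $q\geq |I|+h-g$, the last of these levels has
$i,j\geq 0$, which is impossible in the kernel of~\eqref{e:large}. So the
value $k=q$ occurs, and it gives $2q-h\leq -t-1$. This is the stated
inequality.
\end{proof}

\section{The proof of Theorem~\ref{t:order}}\label{s:order}

\subsection*{Closing up the cobordism}
Let $W$ be a symplectic cobordism from $\Y_{h,m}$ to $\Y_{g,n}$. Form the
closed smooth manifold
\[
\overline X=D_{h,m}\cup W\cup D_{g,-n},
\]
with zero sections $C$ and $E$, lattice $L$ and signature $\sigma$. By
Lemma~\ref{l:nonzero}, Proposition~\ref{p:main} and the Mayer--Vietoris
sequence, $b_2^+(\overline X)=1$, and $H^1(\overline X)=H^1(W)$ injects into
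$H^1(C)$ and surjects onto $H^1(E)$.

\begin{lem}\label{l:closed}
We have $b_1(\overline X)=2g+2r$ for an integer $r\geq 0$, and $h>g+r$ if
$r>0$. For suitable orientations of $C$ and $E$ there is a characteristic
$K_0\in L$ with
\[
K_0\cdot C=m-2h,\qquad K_0\cdot E=n-2g,\qquad \ind(K_0)=-r .
\]
\end{lem}

\begin{proof}
The canonical $Spin^c$ structure of $W$ extends over the two disc bundles so
that its first Chern class $K_0$ has the stated values on $C$ and $E$. By
the definition of $d_3$,
\[
c_1^2(W)-3\sigma(W)-2\chi(W)=4d_3(\Y_{g,n})-4d_3(\Y_{h,m}).
\]
Moreover $\sigma(W)=\sigma$, $\chi(W)=2g+2h-2b_1(\overline X)-\sigma$ and
\[
K_0^2=\frac{(m-2h)^2}{m}+c_1^2(W)-\frac{(n-2g)^2}{n}.
\]
Using~\eqref{e:d3} we get $K_0^2=\sigma+8g-4b_1(\overline X)$. So
$r=-\ind(K_0)$ satisfies $b_1(\overline X)=2g+2r$, and $0\leq r\leq h-g$.
By~\eqref{e:cup}, the cup product on $H^1(\overline X)$ is determined by its
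values on $E$, so it has rank $2g$. If $h=g+r$, then
$H^1(\overline X)\cong H^1(C)$ and the rank is $2h$, whence $r=0$.
\end{proof}

Let $X$ be obtained from $\overline X$ by surgery along $2r$ loops, disjoint
from $C\cup E$, whose classes form a basis of $H_1(\overline X)/H_1(E)$.
Surgery along a rationally nontrivial loop does not change the lattice $L$.
Now $H^1(X)\cong H^1(E)$, so Proposition~\ref{p:genus} applies to $X$ and
$C$, and $x\cdot E\neq 0$.

If $r>0$, we could instead take the first loop to be a nonseparating simple
closed curve on $C$, because $H_1(C)\to H_1(\overline X)$ is surjective.
With a framing whose first vector is tangent to $C$, the surgery compresses
$C$ to a surface of genus $h-1$ in the same class. So when $r>0$,
Proposition~\ref{p:genus}(b) also holds with $h-1$ in place of $h$.

\subsection*{The intersection lattice}
In the next two lemmas we assume that condition (ii) of
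Theorem~\ref{t:order} fails, that is,
\begin{equation}\label{e:assume}
m\geq 4h-8g+4 .
\end{equation}
Proposition~\ref{p:genus}(b) then says that every characteristic $K$ with
$0\leq K\cdot C\leq m$ and $\ind(K)\geq 1$ satisfies
\begin{equation}\label{e:key}
K\cdot C\geq \frac m2+4\ind(K),
\end{equation}
and that $2$ can be added to the right--hand side if $r>0$.

\begin{lem}\label{l:split}
There is an orthogonal splitting
$L=L_2\oplus\Z e_1\oplus\cdots\oplus\Z e_k$, where $e_i^2=-1$ and $L_2$ is a
unimodular lattice of signature $(1,1)$ containing $C$.
\end{lem}

\begin{proof}
The lattice $C^\perp$ is negative definite and contains $E$. Its rank is
$k+1$, where $k=-\sigma$. By Owens and Strle (\cite{OwS}, Theorem~1), a
definite integral lattice of rank $k+1$ has a characteristic covector
$\kappa$ with $|\kappa^2|<k$, unless it has a diagonal unimodular summand of
rank $k$. In the latter case we are done.

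In the former, $\kappa$ is the restriction of a characteristic $K\in L$,
because $L$ surjects onto the dual of $C^\perp$. Adding a multiple of $2C$
and changing sign, we can assume that $u=K\cdot C$ lies in $[0,m]$. Then
\[
8\ind(K)=\frac{u^2}{m}-|\kappa^2|+k>\frac{u^2}{m}.
\]
So $\ind(K)\geq 1$, and~\eqref{e:key} gives $u>m/2+u^2/2m$. This means
$(m-u)^2<0$, which is absurd.
\end{proof}

\begin{lem}\label{l:rzero}
We have $r=0$.
\end{lem}

\begin{proof}
Suppose that $r>0$. Then $h>g+r\geq 2$, so $m\geq 6$. Let $y_1,y_2$ be
primitive generators of the two null lines of $L_2$, chosen so that the
numbers $c_i=C\cdot y_i$ satisfy $0<c_1\leq c_2$. Put $d=y_1\cdot y_2$. Then
$d=1$ if $L_2$ is even, while $d=2$ and $c_1\equiv c_2\bmod 2$ if $L_2$ is
odd. In both cases $m=2c_1c_2/d$.

Assume first that $c_1\geq 2$. Since $m\neq 4$, we have $m\geq 8$. The class
$K=2y_1+(2/d)y_2+\sum e_i$ is characteristic, has $\ind(K)=1$, and
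\[
K\cdot C=\frac m2+4-(c_1-2)\Bigl(\frac{c_2}{d}-2\Bigr)
\leq\frac m2+\frac92 .
\]
In particular $0\leq K\cdot C\leq m$. But~\eqref{e:key} with $r>0$ requires
$K\cdot C\geq m/2+6$, a contradiction.

So $c_1=1$, and $L_2$ is spanned by $C$ and $y_1$. Let $K$ be characteristic
with $K\cdot C=m-2h$, and write $K\cdot y_1=2j$. Its component in $L_2$ is
$2jC+(m-2h-2jm)y_1$, so
\[
\ind(K)\leq\tfrac12\, j\,(m-2h-jm).
\]
The right--hand side is at most $-h$ unless $j=0$. Now $\ind(K_0)=-r$ and
$\ind(K_0+2E)=-r-g$ both exceed $-h$. Hence $K_0$ and $E$ are orthogonal to
$y_1$, and $E$ is a combination of the $e_i$. The characteristic classes
$(m-2h)y_1+\sum\pm e_i$ have index zero, so they are all orthogonal to $x$
by Proposition~\ref{p:genus}(a). Therefore $x\cdot e_i=0$ for all $i$,
contradicting $x\cdot E\neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:order}]
Suppose that a cobordism exists and that~\eqref{e:assume} holds. We must
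prove (i). By Lemma~\ref{l:rzero}, $\ind(K_0)=0$. Let $K'$ be the component
of $K_0$ in $L_2$. Then $\ind(K'+\sum e_i)\geq\ind(K_0)$. Strict inequality
would give $2h+4\leq 2h-4g+2$ by Proposition~\ref{p:genus}(b). So equality
holds, which means that $(K')^2=0$ and $K_0\cdot e_i=\pm 1$ for all $i$. By
Proposition~\ref{p:genus}(a), all the classes $K'+\sum\pm e_i$ are
orthogonal to $x$. Hence $x\in L_2\otimes\Q$ and $K_0\cdot x=0$.

Write $C=\nu C_0$ with $C_0$ primitive and $\nu>0$, and put $\delta=C_0^2$.
Let $e_0$ generate $C^\perp\cap L_2$, so that $e_0^2=-\delta$. Since $K'$ is
null, we can choose the sign of $e_0$ so that
\[
K_0\cdot e_0=K_0\cdot C_0=(m-2h)/\nu .
\]
The null class $x$ is not a multiple of $C$, so $x\cdot e_0\neq 0$.
Proposition~\ref{p:genus}(a), applied to $K_0+2e_0$, gives
$\delta\geq (m-2h)/\nu+2g$. Thus
\[
m=\nu^2\delta\geq\nu(m-2h)+2g\nu^2 .
\]
If $\nu\geq 2$ this yields $m\leq 4h-8g$, contrary to~\eqref{e:assume}. So
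$\nu=1$.

Finally write $E=\sum_{i\geq 0}\mu_ie_i$. Since $x\cdot E\neq 0$ we have
$\mu_0\neq 0$. Therefore $n=-E^2\geq m$, and
\[
2g=-E^2-K_0\cdot E\geq \mu_0^2m-|\mu_0|(m-2h)
+\sum_{i\geq 1}(\mu_i^2-|\mu_i|)\geq 2h .
\]
Theorem~\ref{t:main} gives $h\geq g$, so (i) holds.

For the converse, case (i) is contained in Corollary~\ref{c:exist}. In case
(ii) put $n_0=h-2g+1$. Then $2g\leq n_0\leq n$ and $m\leq 4n_0-1$, so the
same corollary gives
\[
\Y_{h,m}\preceq\Y_{h,4n_0-1}\preceq\Y_{g,n_0}\preceq\Y_{g,n}.\qedhere
\]
\end{proof}

\section{The proof of Theorem~\ref{t:ch}}\label{s:ch}

We use contact homology as constructed by Pardon~\cite{Pa}. Its differential
counts rational curves with one positive end, and agrees with the geometric
count when the compactified moduli space is regular. Its cobordism maps
respect the action filtration, and it vanishes for overtwisted
structures~\cite{Ya, Pa}.

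\begin{proof}[Proof of Theorem~\ref{t:ch}]
Choose an admissible arc which is strictly convex after its initial segment,
and whose outward normal turns from $(0,-1)$ through $(1,0)$ without
reaching $(0,1)$. Let $A$ be the maximum of $p_1$ on the arc. We require the
arc to end at a height greater than $A$.

On $Q\x S^1$ the Reeb orbits of $\alpha$ are the fibers, traversed
negatively. The period of the core of $V$ is the final height. Every other
closed orbit in $V$ lies on a torus, in a class $(a,b)$ directed by the
outward normal. It is homotopic to $b$ times the fiber, and its period is
the maximum of $ap_1+bp_2$ on the arc, which exceeds $A$ if $b>0$. The fiber
is central and of infinite order in $\pi_1(Y_{g,n})$. So the contractible
orbits are the covers of the meridians on a single Morse--Bott torus, and
these meridians have period $A$. All other orbits of period at most $A$ are
homotopic to negative multiples of the fiber.

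Fix a finite overtwisted cover $\widetilde Y$. By the filtered cobordism
maps there is a number $R>A$ with the following property: for every
nondegenerate contact form near the pull--back of $\alpha$, the unit is the
boundary of a chain of action less than $R$.

Now make a small nondegenerate Morse--Bott perturbation of
$\alpha$~\cite{Bo}. The contractible orbits of period less than $R$ are then
the covers of two simple orbits $\gamma_1$ and $\gamma_2$, of which
$\gamma_1$ is the shorter. Every orbit shorter than $\gamma_1$ is homotopic
to a negative multiple of the fiber. Since $\pi_2(Y_{g,n})=0$, contractible
orbits have well--defined degrees. As on the boundary of a convex toric
domain, the $k$--fold covers of $\gamma_1$ and $\gamma_2$ have
Conley--Zehnder indices $2k$ and $2k+1$. So among the contractible orbits of
period less than $R$, only $\gamma_1$ has degree one.

Consider a nontrivial rational curve whose only positive end is $\gamma_1$.
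Its negative ends are shorter than $\gamma_1$, and the product of their
homotopy classes is trivial. Hence it has no negative ends. It follows that
the moduli space of planes asymptotic to $\gamma_1$ is compact. It is
regular for a generic almost--complex structure, because $\gamma_1$ is
simple. All these planes are homotopic, so $\del\gamma_1=\ell\,e^B$ for an
integer $\ell$ and a single class $B\in H_2(Y_{g,n};\Z)$.

Pull the form and the almost--complex structure back to $\widetilde Y$. By
the choice of $R$, some orbit $\tilde\gamma$ of period less than $R$ has a
nonzero constant term in its differential. It is contractible and of degree
one, so it is a lift of $\gamma_1$. Projection identifies the planes
asymptotic to $\tilde\gamma$ with those asymptotic to $\gamma_1$, together
with their linearized operators. So the constant term is $\pm\ell$. Thus
$\ell\neq 0$, and the unit is a boundary.
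\end{proof}

\noindent
{\bf Remarks.}
(1) Theorem~\ref{t:order} does not decide the existence of a cobordism when
(ii) holds and $n\leq h-2g$. The first case left open is whether
$\Y_{4,8}\preceq\Y_{1,2}$.

(2) In Theorem~\ref{t:main} the condition $c^+(\eta)\neq 0$ cannot be
replaced by tightness, since a tight manifold with planar torsion is
strongly cobordant to every $\Y_{g,n}$ (\cite{We}, Corollary~1).

\end{document}
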